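# A Supersolid Phase in the One-Dimensional Extended Bose-Hubbard Model with Three-body On-site Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the extended Bose-Hubbard chain with a three-body on-site repulsion has a supersolid ground state. Let $\rho$ be the filling and $u=U+W(2\rho-1)$. For every ratio $V/u>1/2$ and every $0<\eta<1$, there are constants $t_0,c_0>0$ such that three properties hold whenever $t_0u\le t\le c_0\rho u$. The charge density wave (CDW) correlation function is at least $(1-\eta)\rho^2$ at all distances. The superfluid correlation function is at least a constant times $\rho r^{-\eta}$ at even distances $r$. The charge gap on $L$ sites is at most a constant times $uL^{\eta-1}$. The result holds at every sufficiently large filling, including integer and half-integer fillings, with no limit on site occupancy.

PACS numbers: 03.75.Lm, 05.30.Jp, 67.80.kb

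## 1 Introduction

A supersolid (SS) combines crystalline order with phase coherence. Otobrise and Adegoke [1] studied the extended Bose-Hubbard model (EBHM) with a three-body on-site interaction and reported an SS phase at a commensurate filling. Their evidence was an extrapolation of correlation functions from chains of at most 100 sites, with at most five bosons per site.

Such an identification is delicate in one dimension. A compressible ground state is not expected to condense [2], so phase coherence means a slow power-law decay of the one-body correlation function. On a short chain this is hard to distinguish from a small gap.

We prove that the Hamiltonian of [1] has a phase in which long-range CDW order coexists with a power-law lower bound on the one-body correlation function. The estimates are uniform in the system size. To our knowledge, no proof of this coexistence has been published for the one-dimensional EBHM, with or without the three-body term. The theorem concerns large fillings, and it does not decide the particular point $\rho=1/2$ reported in [1].

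## 2 The Model Hamiltonian

We place $N=\rho L$ bosons on a ring with an even number $L$ of sites, with Hamiltonian

$$H=\sum_x K_x+\sum_x f(n_x)+V\sum_x n_xn_{x+1},\qquad K_x=-t(a_x^\dagger a_{x+1}+a_{x+1}^\dagger a_x),\tag{1}$$

$$f(n)=\tfrac U2n(n-1)+\tfrac W6n(n-1)(n-2).$$

Here $t>0$ and $U,W\ge0$. Put

$$m=2\rho,\qquad u=f''(m)=U+W(m-1)>0,\qquad v=V/u .$$

We assume $v>1/2$ and $m\ge3$, and we use units with $u=1$. Then $Wm\le3/2$. Define

$$F(n)=\tfrac12(n-m)^2+\tfrac W6(n-m)^3,\qquad h(n,n')=\tfrac12[F(n)+F(n')-F(0)]+vnn'.$$

Subtracting a constant and $f'(m)\sum_x n_x$ from (1) gives

$$H=\sum_x(K_x+h_x),\qquad h_x=h(n_x,n_{x+1}).\tag{2}$$

The subtraction changes neither the ground state nor the charge gap. We write $E(N')$ for the lowest energy of (2) with $N'$ bosons, keeping $m$ fixed. The *open chain* is (2) without the bond $(L,1)$.

## 3 Previous Works

### 3.1 The Supersolid in the One-Dimensional EBHM

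For $W=0$, quantum Monte Carlo and DMRG calculations found an SS phase on doping the CDW [3,4]. Batrouni and coworkers [5,6] then found it at commensurate fillings $\rho\ge2$ for $V/U=3/4$, with a power-law one-body correlation function. These numerical results are the closest predecessors of our theorem. The effect of $W$ was studied in mean-field theory by Singh and Mishra [7] and numerically in [1].

### 3.2 Rigorous Methods

Boson world lines in one dimension define an integer height function on the plane. Fröhlich and Spencer [8] proved delocalization for discrete Gaussian and solid-on-solid heights by a multiscale expansion in neutral charges. Recent extensions allow tilt [9], and disorder or certain non-convex interactions [10]. The weights arising from (1) have hard constraints, are not symmetric, and vary slowly only inside an ordered domain. We therefore give a self-contained argument.

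Several of its ingredients are borrowed. The removal of charges scale by scale follows the idea of [8]. The comparison of two opposite shifts is Pfister's [11]. Splitting a weight into a smooth part and a rare remainder follows Ioffe, Shlosman and Velenik [12]. The hierarchy of isolated defects is in the style of Gács [13]. The last step, from coherence to the charge gap, is the argument of Tasaki and Watanabe [14].

## 4 Methods

### 4.1 Properties of the Ground State

By the Perron-Frobenius theorem, the ground state $\psi$ is unique and positive in the occupation basis. On the ring it is translation invariant. We study

$$C_{CDW}(r)=(-1)^r\langle(n_0-\rho)(n_r-\rho)\rangle,\qquad C_{SF}(r)=\langle a_0^\dagger a_r\rangle\ge0,$$

$$\Delta_c=E(N+1)+E(N-1)-2E(N).$$

The letters $C,c$ denote positive constants that depend only on $v$. Four parameters are chosen in order: $M$ large, $\varepsilon$ small, $\delta$ small and $t_0$ large. Throughout,

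$$t\ge t_0,\qquad m\ge2t/\delta,\qquad T=\delta/t,\qquad s=t^2T=\delta t.\tag{3}$$

Thus $s$ is large. We also take $L$ larger than an absolute constant.

### 4.2 Energy Bounds

Call an occupation $n$ *high* if $n\ge\rho$ and *low* otherwise. Put $\gamma(n)=F(n)$ for high $n$ and $\gamma(n)=mn$ for low $n$. We shall use

$$F(n)\ge\tfrac14(n-m)^2\ \ (n\ge0),\qquad -(m-n)\le F'(n)\le0\ \ (0\le n\le m).$$

In particular, $n$ is within $2\sqrt{\gamma(n)}$ of $m$ if it is high, and of $0$ if it is low.

**Lemma 1.**

(a) $h(n,n')\ge c[(n+n'-m)^2+nn']$ and $h(n,n')\ge c[\gamma(n)+\gamma(n')]$.

(b) If $n,n'$ are both high or both low, then $h(n,n')\ge cm^2$. Otherwise $h(n,n')\le C[\gamma(n)+\gamma(n')]$.

(c) $\pm K_x\le h_x/20+Ct^2$.

*Proof.* With $y=n+n'$,

$$h=\tfrac14(y-m)^2+(v-\tfrac12)nn'+\tfrac W{12}\big[(y-m)^3-3nn'(y-2m)\big].$$

For $y\le2m$ the bracket is at least $-m(y-m)^2$. For $y>2m$ it is at least $m^3+(y-2m)^3/4$, because $nn'\le y^2/4$. This proves the first bound in (a).

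For the second bound there are three cases.

- If $n$ is low, then either $n'\ge m/4$ or $(y-m)^2\ge m^2/16$. Both give $h\ge cmn$.
- If $\rho\le n\le m$, then $F(n)\le(m-n)^2/2\le(y-m)^2+2nn'$.
- If $n\ge m$, then $F(n')-F(0)\ge-mn'$ gives $h\ge F(n)/2$.

For (b), two occupations of the same class satisfy $y\le3m/4$ or $nn'\ge m^2/16$. If $n$ is high and $n'$ is low, then $h\le F(n)/2+vnn'$ and $nn'\le2mn'+4F(n)$.

For (c), a hop connects $(n,n')$ and $(n-1,n'+1)$ with amplitude $t\sqrt{n(n'+1)}$. This is at most $t\sqrt{2P+1}$, where $P$ is the larger of the two products of occupations. Use

$$2t\sqrt{2P+1}\,|\Phi_1\Phi_2|\le\alpha(2P+1)|\Phi_1|^2+\alpha^{-1}t^2|\Phi_2|^2,$$

where $\Phi_1$ is the coefficient of the state with product $P$. Each state takes part in at most two hops on the bond. By (a), a small constant $\alpha$ gives (c). ∎

**Lemma 2.** On the ring or the open chain, $E(N)\le E(N')+Ct|N-N'|$ for all $N'\ge0$.

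*Proof.* An alternating configuration with entries $0$ and $\lfloor m\rfloor$ or $\lceil m\rceil$ shows that $E(N)\le CL$. Suppose $E(N')<E(N)$. By Lemma 1(c), the $N'$-particle ground state has $\sum_x\langle h_x\rangle\le Ct^2L$. In the sums below take $2\le x\le L-1$. Lemma 1(a) gives $\sum_x\langle n_x\rangle\ge mL/4$.

The trial states $a_x^\dagger\psi$ and $a_x\psi$ give

$$E(N'+1)-E(N')\le\frac{\sum\langle a_x[H,a_x^\dagger]\rangle}{\sum\langle n_x+1\rangle},\qquad E(N'-1)-E(N')\le\frac{\sum\langle a_x^\dagger[H,a_x]\rangle}{\sum\langle n_x\rangle}.$$

The on-site terms in the numerators are $(n+1)[F(n+1)-F(n)]$ and $n[F(n-1)-F(n)]$. Both are at most $C(m+m\sqrt{\gamma(n)}+\gamma(n))$. The terms containing $v$ are at most $C(m+h_{x-1}+h_x)$. The hopping terms are bounded by Lemma 1(c).

Each numerator is therefore at most $CmtL$, so $E(N'\pm1)\le E(N')+Ct$. Move from $N'$ towards $N$ one particle at a time, and stop when the energy first reaches or exceeds $E(N)$. ∎

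**Lemma 3.** For every set $A$ of bonds, on the $N$-particle space,

$$H-E(N)\ge\tfrac12\sum_{x\in A}h_x-Ct^2|A|.\tag{4}$$

*Proof for the open chain.* The ring is treated at the end of Section 4.3. We may assume that $A$ is nonempty and contains the last bond. Fix a normalized state $\Phi$ and put $y_x=\langle h_x\rangle_\Phi$.

Call a bond *hot* if it lies in $A$ or has $y_x>\Lambda t^2$, where $\Lambda$ is a constant chosen below. A site is hot if it belongs to a hot bond. A *block* is a maximal run of hot sites that contains a bond of $A$. A site adjacent to a block is an *anchor*. Let $I$ be the set of bonds touching a block. There are at most $|A|$ blocks, and

$$|I|\le4|A|+\frac4{\Lambda t^2}\sum_{x\in I}y_x.\tag{5}$$

Measure the occupations of the blocks and anchors. Refill each block alternately with $0$ and $\lfloor m\rfloor$, so that every new bond joins a high site to a low site. If there are no anchors, keep the class of the first site. When parity prevents the refilling, shorten the block by one site. This happens only if one of its old bonds joined two sites of the same class. Add all the lost sites to the last block, whose right end is free. Translating the intervening segments does not change their energies.

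The number of high sites changes by at most a constant times the number of same-class bonds in $I$. By Lemma 1, the new particle number therefore obeys

$$|N'-N|\le C\sum_{x\in I}(1+\sqrt{h_x}),$$

with $h_x$ evaluated on the measured values.

Now average over the outcomes. The terms $h_x$ with $x\in I$ have been removed, and so has the hopping on every bond that touches a measured site. The new bonds have zero hopping expectation. Each costs at most $C$, except that a bond at an anchor costs at most $C(1+\Lambda t^2)$ on average. Lemmas 1(c) and 2, with $Ct\sqrt{y_x}\le y_x/20+C't^2$, give

$$E(N)\le\langle H\rangle_\Phi-\tfrac9{10}\sum_{x\in I}y_x+Ct^2|I|+C\Lambda t^2|A|,$$

where $C$ does not depend on $\Lambda$. Insert (5) and take $\Lambda=10C$. ∎

### 4.3 World Lines and Ordered Domains

Expanding $e^{-2\beta H}$ in the hopping gives a probability measure on trajectories $n(\tau)$, $|\tau|\le\beta$. A trajectory has weight

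$$e^{2\beta E(N)}\psi(n(-\beta))\,\psi(n(\beta))\;e^{-\int\sum_xh_x\,d\tau}\prod_{\text{jumps}}t\sqrt{n_x^*n_{x+1}^*}.\tag{6}$$

Here $n^*$ is the larger of the occupations just before and just after the jump. The law of $n(\tau)$ is $\psi^2$. We take $\beta$ to be a multiple of $T$, large enough to contain all times used below.

Slab $k$ is the interval $[kT,(k+1)T]$. For a bond in a slab, let $J$ be its number of jumps. Its flux is the number of rightward jumps minus the number of leftward jumps. Consider the conditions

$$\text{(G1)}\ \ J+\tfrac14\!\int\! h_x\,d\tau\le C_1s,\qquad\text{(G2)}\ \ |\text{flux}|\le s^{3/4},\qquad\text{(G3)}\ \ J\ge c_2s .$$

The *cell* $(i,k)$ is the site $2i$ during slab $k$. It is *good* if (G1) holds on the bonds $2i-4,\dots,2i+3$, and (G2) and (G3) hold on the bonds $2i-2,\dots,2i+1$. On the open chain we use only cells for which these bonds exist.

Under (G1), $h_x\le Ct^2$ at some time in the slab, and there are at most $C_1s\le Ct$ jumps. By Lemma 1, throughout a good cell the occupations of the sites $2i-1,2i,2i+1$ stay within $Ct$ of either $(0,m,0)$ or $(m,0,m)$. We call these types *even* and *odd*. Good cells that share an edge or a corner have the same type.

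**Lemma 4.** Assume (4). For suitable $C_1,c_2$ and large $s$, the probability that no cell of a given set $A$ is good is at most $\varepsilon^{|A|}$.

*Proof.* First let $A$ be a set of bond-slab pairs, and let $A_k$ be its part in slab $k$.

*Condition (G1).* Inserting $\exp\sum_A(J+\frac14\int h_x)$ in (6) replaces $H$ in slab $k$ by

$$H+\sum_{A_k}[(e-1)K_x-h_x/4]\ \ge\ E(N)-Ct^2|A_k|.$$

The expectation is therefore at most $e^{Cs|A|}$. With $C_1=C+1$, the probability that (G1) fails everywhere in $A$ is at most $e^{-s|A|}$.

*Condition (G2).* Insert $\exp(\lambda\sum_A\pm\text{flux})$, with fixed signs and $0<\lambda\le1$. The symmetric part of the new generator is $H+(\cosh\lambda-1)\sum_{A_k}K_x$. By Lemma 1(c) and $\lambda^2$ times (4), this is at least $E(N)-C\lambda^2t^2|A_k|$. A lower bound on the symmetric part bounds the norm of the semigroup, so the expectation is at most $e^{C\lambda^2s|A|}$. Take $\lambda=cs^{-1/4}$ and sum over the signs. The probability that (G2) fails everywhere in $A$ is at most $(2e^{-c\sqrt s})^{|A|}$.

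*Condition (G3).* Suppose (G3) fails on bond $x$ while (G1) holds on the bonds $x-2,\dots,x+2$. Put $j=\lceil c_2s\rceil$. Within the slab, insert $j$ departures from the high site of the bond to its low site, and $j$ returns. Require that the number $\ell(\tau)$ of displaced particles is never negative.

The diagonal energy rises by at most $Cm\ell(\tau)$. The old jump amplitudes lose a total factor of at most $e^{Csj/m}\le e^{Cj}$. The new jumps contribute at least $(t^2m/4)^j\prod_{\rm returns}\ell(\tau-)$.

The last product is exactly the number of ways to pair each return with an earlier departure. Integrating over the inserted times therefore multiplies the weight by at least

$$\frac1{j!}\Big(ct^2m\int_{0<\tau<\tau'<T}e^{-Cm(\tau'-\tau)}\,d\tau\,d\tau'\Big)^j\ge(cs/j)^j,$$

where we used $mT\ge2$. The new trajectory has at most $3j$ jumps on this bond in this slab, so it arises in at most $2^{3j}$ ways. The event thus has probability at most $(8j/cs)^j$, which is at most $2^{-j}$ for small $c_2$. The insertions can be made simultaneously in different slabs, or on bonds at least six sites apart, so these bounds multiply.

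Finally, for each cell that is not good choose one of these three failures. There are at most $C$ choices per cell. A fixed fraction of the chosen failures are of the same kind, distinct and suitably separated. The total probability is at most $(Ce^{-c\sqrt s})^{|A|}$. ∎

Give each cell an independent *coin*, uniform on $[0,1]$. Call the cell *flawed* if it is not good or its coin exceeds $1-\varepsilon$. Then

$$P(\text{all cells of }A\text{ are flawed})\le(2\varepsilon)^{|A|}.\tag{7}$$

Regard cells as unit squares centred on $\mathbb Z^2$, and fix a square $Q$ of cells. A *cluster* is a connected component of the flawed cells of $Q$, with diagonal neighbours counted as adjacent. A cell is *covered* if it lies within Euclidean distance $2|\Gamma|$ of some cluster $\Gamma$.

**Lemma 5.** All uncovered cells of $Q$ have the same type. A given cell is covered with probability at most $C\varepsilon$.

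*Proof.* Two uncovered cells of different types cannot be joined by a nearest-neighbour path of unflawed cells. By planar duality (see [15]), a single cluster $\Gamma$ then separates them in $Q$. If $|\Gamma|$ is at least the side of $Q$, every cell is covered. Otherwise both cells lie outside the bounding rectangle of $\Gamma$, and the complement of that rectangle in $Q$ is connected. Either case is a contradiction.

At most $C^n$ connected sets of size $n$ contain a given cell. By (7), the probability of being covered is at most $\sum_{n\ge1}Cn^2(C\varepsilon)^n\le C\varepsilon$. ∎

*Proof of Lemma 3 for the ring.* Apply Lemmas 4 and 5 to the open chain, with a square spanning all its cells. Its first and last cells have the same type with probability at least $1-C\varepsilon$. By (4), $\langle h_x\rangle\le Ct^2$ on every bond. Hence each of the boundedly many bonds between these cells and the ends joins a high and a low site with probability at least $1-Ct^2/m^2$. Since $L$ is even, $n_1$ and $n_L$ belong to opposite classes with probability at least $1/2$.

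Measure $n_1$ and $n_L$. The mean energy rises by at most $Ct^2$, and every outcome has energy at least $E_{\rm open}(N)$. On outcomes of opposite classes, restoring the bond $(L,1)$ costs at most $C[\gamma(n_1)+\gamma(n_L)]$, a quantity whose mean is at most $Ct^2$. Thus

$$E_{\rm ring}(N)\le E_{\rm open}(N)+Ct^2.$$

Combine this with (4) for the open chain and $K_L+h_L/2\ge-Ct^2$. ∎

From now on we work on the ring, where Lemmas 4 and 5 now apply.

### 4.4 A Height Representation

Call the odd sites *gates*. Every jump is an arrival at a gate or a departure from one. Record the times and kinds of these events, but not their directions.

Suppose a gate has $\nu$ events in a slab, of which $\nu_+$ are rightward. Order the events uniformly at random, subject to the rightward ones coming first. Each ordering has weight $1/[\nu_+!(\nu-\nu_+)!]$, and the ordering together with $\nu_+$ determines all directions. Raising $\nu_+$ by one reverses one event. From that moment on, it transfers one boson from the even site on the left of the gate to the even site on its right. The history of the gate itself does not change.

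The corners of the cells, called *vertices*, are the pairs (gate, time $kT$). Let $g$ be an integer function on the vertices that vanishes except in the interior of $Q$. It acts on trajectories by

$$\nu_+(y,k)\mapsto\nu_+(y,k)+g(y,k+1)-g(y,k).$$

We allow arbitrary integer values of $\nu_+$, giving weight zero to impossible values and to negative occupations. This action is free and preserves the underlying counting and Lebesgue measures.

Condition on the orbit $\xi$ and fix a representative of it. The conditional law of $g$ is proportional to $\prod_{b\in Q}f_b(g)$. For the cell $b$ with even site $x$,

$$f_b=\frac1{\nu_+!(\nu-\nu_+)!}\;\prod_{\text{jumps at }x}\sqrt{\frac{n_x^*}m}\;\exp\Big(-\int\big[F(n_x)+vn_x(n_{x-1}+n_{x+1})\big]d\tau\Big).\tag{8}$$

The factorials refer to the right gate, and $f_b=0$ if either gate has an impossible $\nu_+$. Dividing by $m$ is harmless because $\xi$ fixes the total number of jumps. The factor $f_b$ depends only on the differences between the four corner values of $g$.

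**Lemma 6.** If $b$ is good and even, changing its corner values by at most $5M$ changes $\log f_b$ by at most $\varepsilon$.

*Proof.* At most $CM$ events are reversed, and $n_x(\tau)$ changes by at most $CM$. At both gates $\nu\ge c_2s$ and $|\nu_+-\nu/2|\le s^{3/4}$, since $2\nu_+-\nu$ is the sum of the two adjacent fluxes. The logarithm of the factorial term therefore changes by at most $CMs^{-1/4}$.

The logarithm of the product changes by at most $CM(s+t)/m$. The integral changes by at most $CMtT$, because $|n_x-m|$ and $n_{x\pm1}$ are at most $Ct$. The total is at most $CM(s^{-1/4}+\delta)\le\varepsilon$. ∎

Add an independent uniform variable in $[0,1)$ to $g$ at each vertex of $Q$. The resulting real field $\varphi$ has conditional density proportional to $\prod_bf_b(\lfloor\varphi\rfloor)$, with its boundary values restricted to $[0,1)$. Let $\nabla_b\varphi\in\mathbb R^3$ be the differences between three corners of $b$ and the fourth.

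Take independent variables $\zeta_b\in\mathbb R^3$ with density

$$p(\zeta)\propto\prod_{i=1}^3(1-\zeta_i^2/M^2)_+^2,$$

and put $Y_b=\nabla_b\varphi+\zeta_b$ and $p_b(\varphi)=p(Y_b-\nabla_b\varphi)$. Let $f_b^-$ be the minimum of $f_b(\lfloor\varphi'\rfloor)$ over all $\varphi'$ with $p_b(\varphi')>0$.

Label $b$ *smooth* if its coin is at most $f_b^-/f_b(\lfloor\varphi\rfloor)$, and *rough* otherwise. Given $\xi$, $Y$ and the labels, the density of $\varphi$ is proportional to

$$\prod_{b\text{ smooth}}p_b(\varphi)\prod_{b\text{ rough}}\big(f_b(\lfloor\varphi\rfloor)-f_b^-\big)p_b(\varphi).\tag{9}$$

By Lemma 6, every rough cell is flawed or odd. Let $\mathcal A$ be the event that all odd cells of $Q$ are covered. On $\mathcal A$, every rough cell is covered.

Put $d=M-|\zeta|_\infty$ and $\kappa=6/d^2$. Within sup-distance $d/2$ of $\zeta$, the Hessian of $\log p$ is diagonal with entries at least $-16/d^2$. Hence, for $0\le\alpha\le1$ and $\kappa|y|_\infty^2\le1$,

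$$p(\zeta+\alpha y)^{1-\alpha}\,p(\zeta-(1-\alpha)y)^\alpha\ge p(\zeta)\,e^{-\kappa|y|_\infty^2}.\tag{10}$$

For every $y$, the left side is therefore at least $p(\zeta)(1-\kappa|y|_\infty^2)_+$.

Let $\kappa_b=\kappa(\zeta_b)$ and $\lambda_b=\kappa_b/X_b$, where the $X_b$ are new independent uniform variables on $[0,1]$. Since $P(d<z)\le C(z/M)^3$,

$$\mathbb E\kappa_b\le\frac C{M^2},\qquad P(\kappa_b>z)\le\frac C{M^3z^{3/2}},\qquad P(\lambda_b>z)\le\frac C{M^2z}.\tag{11}$$

Before any conditioning, the $\lambda_b$ are independent of one another, of the trajectory and of the coins.

### 4.5 Removing the Integer Constraint

We distinguish three kinds of factors in a density such as (9).

- A *free* factor is the function $p_b$ of a smooth cell.
- A *neutral* factor is any other factor that is invariant under adding a real constant to its variables.
- A *charged* factor is only required to be invariant under adding an integer. The rough factors are charged.

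The *support* of a factor is the set of vertices on which it depends. We repeatedly integrate out vertices and split the result into a neutral and a charged term. The labels and the choices of terms form the *history*. Given $\xi$, $Y$ and the history, the remaining variables have density proportional to the product of the current factors.

**Lemma 7.** Let $B$ be a set of remaining interior vertices. Let $\chi$ be a function on the vertices that

- equals $1$ on the remaining vertices outside $B$;
- vanishes on the support of each charged factor meeting $B$;
- is constant on the support of each neutral factor;
- varies by at most $3/\varrho$ on each cell.

After integration over $B$, the factors meeting $B$ can be replaced by one factor, either neutral (*success*) or charged (*failure*). The outcome can be coupled to the original variables so that failure requires $\lambda_b>\varrho^2/9$ for some free cell on which $\chi$ is not constant.

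*Proof.* Let $G$ be the product of the factors meeting $B$, and let $Z(\varphi_{\rm out})=\int G\,d\varphi_B$. This function is invariant under integer shifts. A change of variables in $B$ therefore gives, for $0\le\alpha\le1$,

$$Z(\varphi_{\rm out}+\alpha)=\int G(\varphi+\alpha\chi)\,d\varphi_B=\int G(\varphi-(1-\alpha)\chi)\,d\varphi_B .$$

Only free factors change under these shifts. The weighted arithmetic-geometric mean inequality and (10) give

$$Z(\varphi_{\rm out}+\alpha)\ge\int G(\varphi)\prod_b(1-9\kappa_b/\varrho^2)_+\,d\varphi_B,\tag{12}$$

where $b$ runs over the free cells on which $\chi$ varies. The product is the probability over the $X_b$ that none of these cells has $\lambda_b>\varrho^2/9$.

Put $Z^\circ=\operatorname{ess\,inf}_\alpha Z(\varphi_{\rm out}+\alpha)$. This is neutral, and $Z-Z^\circ$ is charged and nonnegative almost everywhere. By (12), $Z-Z^\circ$ is at most the weight $Z_{\rm bl}$ of the event that some such cell has $\lambda_b>\varrho^2/9$. On that event, declare failure with probability $(Z-Z^\circ)/Z_{\rm bl}$. In all other cases declare success. The two outcomes then carry the factors $Z-Z^\circ$ and $Z^\circ$. The $X_b$ of the cells that remain free have not been used. ∎

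**The procedure.** Fix a large absolute constant $\ell_0$, before choosing $M$. Set $\ell_{j+1}=\ell_j^{3/2}$ and $R_j=\ell_j^{5/4}$, and write $D(x,R)$ for a closed disc.

We construct decreasing sets $S_j$ of cells, starting with the set $S_0$ of rough cells. Before level $j$, two properties hold:

1. Each charged factor is supported in $D(x,\ell_j)$ for some $x\in S_j$.
2. Each neutral factor is supported in $D(x,R_i)$ for a centre $x$ of an earlier level $i$.

Call $x\in S_j$ *isolated* if no $y\in S_j$ satisfies $2\ell_j<|x-y|\le\ell_{j+1}/3$. Among the isolated cells with $D(x,\ell_{j+1})\subset Q$, choose by a fixed rule a maximal family with mutual distances above $2\ell_j$. These are the *centres* of level $j$. They are more than $\ell_{j+1}/3$ apart.

Define a map $\Phi_j$ of the plane as follows. In each disc $D(x,\ell_{j+1}/6)$ about a centre, it sends the radius $\varrho$ to

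$$(\varrho-2R_j)_+\big/\big(1-12\ell_j^{-1/4}\big).$$

Elsewhere it is the identity. Put $\Psi_j=\Phi_{j-1}\circ\dots\circ\Phi_0$, with $\Psi_0$ the identity. For large $\ell_0$, the map $\Psi_j$ has Lipschitz constant at most $2$ and moves points by at most $\ell_j$. It is constant on each disc $D(x,R_i)$ of property 2, because $\Psi_i$ maps this disc into $D(x,2R_i)$, which $\Phi_i$ collapses.

At each centre $x$ of level $j$, try the radii $\varrho_q=10\cdot4^q\ell_j$, $q=0,1,\dots$, while $4\varrho_q\le R_j$. There are at least $(\log\ell_j)/10$ of them. At radius $\varrho_q$, apply Lemma 7 with

$$B=\{z\text{ remaining}:|\Psi_jz-x|<2\varrho_q\},\qquad\chi(z)=\min\big\{1,(|\Psi_jz-x|/\varrho_q-1)_+\big\}.$$

The hypotheses hold for the following reasons. The function $\chi$ is constant on earlier neutral supports and varies by at most $3/\varrho_q$ on a cell. It vanishes on $D(x,3\ell_j)$, which contains all nearby charged supports at the start. It also vanishes on the support left by the preceding failure, where $|\Psi_jz-x|\le2\varrho_{q-1}+3$. The remaining charged factors, and the factors produced at other centres of this level, do not meet $D(x,R_j)$.

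Stop at the first success and delete $S_j\cap D(x,2\ell_j)$. If all attempts fail, delete nothing. What remains after all centres have been treated is $S_{j+1}$. Every new factor is supported in some $D(x,R_j)$, so properties 1 and 2 persist.

A failure at radius $\varrho_q$ requires a cell with

$$0.8\varrho_q\le|b-x|\le3\varrho_q,\qquad\lambda_b>\varrho_q^2/9.\tag{13}$$

These annuli are disjoint for different $q$.

**Lemma 8.** If $D(x,\ell_j)\subset Q$, then $P(\mathcal A,\ x\in S_j)\le2\ell_j^{-8}$.

*Proof.* Call $x$ *$j$-clear* if every cluster with $\operatorname{dist}(x,\Gamma)\le2|\Gamma|+\ell_j/2$ has $|\Gamma|\le\ell_j/10$. By (7), this fails with probability at most

$$\sum_{n>\ell_j/10}C(n+\ell_j)^2(C\varepsilon)^n\le\ell_j^{-8}.$$

A *witness* is a list of conditions on distinct cells, each of the form "$b$ is flawed" or "$\lambda_b>z$". Its weight is the product of the corresponding numbers $2\varepsilon$ and $C/(M^2z)$. By (7) and (11), its probability is at most its weight.

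We claim that there is a fixed family of witnesses in $D(x,\ell_j)$, of total weight $w_j\le\ell_j^{-8}$, with the following property. If $\mathcal A$ occurs, $x\in S_j$ and $x$ is $j$-clear, then one of these witnesses holds.

For $j=0$, the cell $x$ is covered and clear, so $D(x,\ell_0)$ contains a flawed cell. This gives $w_0\le8\varepsilon\ell_0^2\le\ell_0^{-8}$.

Now let $x\in S_{j+1}$ be $(j+1)$-clear. At least one of three things happens.

1. Some cell within $\ell_{j+1}/3$ of $x$ is not $j$-clear. Since $x$ is $(j+1)$-clear, the responsible cluster has at most $\ell_{j+1}/10$ cells and lies in $D(x,\ell_{j+1})$. This disc therefore contains a connected set of $\lceil\ell_j/10\rceil$ flawed cells.
2. All those cells are $j$-clear and $x$ is not isolated in $S_j$. Then two witnesses of level $j$ hold, in disjoint discs inside $D(x,\ell_{j+1})$.
3. The cell $x$ is isolated in $S_j$. Then a centre within $2\ell_j$ of $x$ failed at every radius, so (13) holds in every one of its annuli. Each annulus contributes total weight at most $C/M^2$.

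Consequently

$$w_{j+1}\le4\ell_{j+1}^2(C\varepsilon)^{\ell_j/10}+\ell_{j+1}^2w_j^2+16\ell_j^2(C/M^2)^{(\log\ell_j)/10}.$$

For large $M$ and small $\varepsilon$, each term is at most $\ell_j^{-13}$ for every $j$. Their sum is at most $\ell_j^{-12}=\ell_{j+1}^{-8}$. ∎

## 5 Results

We restore the energy unit $u$ for the statement.

**Theorem.** Let $v>1/2$ and $0<\eta<1$. There are positive constants $t_0,c_0,c_1,L_*$, depending only on $v$ and $\eta$, with the following property. Suppose that $U,W\ge0$, that $L\ge L_*$ is even, and that $\rho=N/L$ satisfies

$$u=U+W(2\rho-1)>0,\qquad V=vu,\qquad t_0u\le t\le c_0\rho u.$$

Then the $N$-particle ground state of (1) obeys

1. $C_{CDW}(r)\ge(1-\eta)\rho^2$ for all $r$;
2. $C_{SF}(r)\ge c_1\rho\,r^{-\eta}$ for all even $r$ with $2\le r\le L/20$;
3. $\Delta_c\le c_1^{-1}uL^{\eta-1}$.

In the proof we set $u=1$ again and take $c_0=\delta$, so that (3) holds.

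### 5.1 Charge Density Wave Order

It is enough to take $0\le r\le L/2$. Choose a square containing the cells $(0,0)$ and $(\lfloor r/2\rfloor,0)$. By Lemma 5, they have the same type with probability at least $1-C\varepsilon$. In that case $n_0$ and $n_r$ belong to the same class exactly when $r$ is even.

Also $n_x-\rho=\pm\rho+O(\sqrt{\gamma(n_x)})$, with the sign given by the class, and $\langle\gamma(n_x)\rangle\le Ct^2$ by (4). Therefore

$$C_{CDW}(r)\ge(1-C\varepsilon)\rho^2-C\rho t-Ct^2\ge(1-C\varepsilon-C\delta)\rho^2.$$

This proves part 1.

### 5.2 The Superfluid Correlation Function

Call the cells $z_1=(0,0)$ and $z_2=(r/2,0)$ the *cores*, and the segment between their centres the *cut*. Put $R=\max(r/2,\ell_0)$. Let $Q$ be centred at $z_1$ with half-side $\lceil8R\rceil$. It fits on the ring when $r\le L/20$ and $L\ge L_*$. Let $j_*$ be the largest index with $\ell_{j_*}\le R$, and run the levels $j<j_*$.

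**Step 1: inserting the operators.** Insert $a_0^\dagger a_r$ at time zero. In slab $0$, raise $\nu_+$ by one at every gate between $0$ and $r$. This restores all occupations by time $T$. It is a bijection onto the trajectories representing $C_{SF}(r)$, when impossible trajectories are included with weight zero. Inserting $a_r^\dagger a_0$ and lowering $\nu_+$ represents the same number. Denote the two representations by $Z^+$ and $Z^-$.

In $Z^\pm$, a cell strictly between the cores has factor $f_b(g\pm\sigma_b)$, where $\sigma_b$ is $1$ on its upper corners and $0$ on its lower corners. Put $\sigma_b=0$ for all other cells. Only the two core factors change in any other way. Call them $f_b^{\rm ins,\pm}$. They include the square-root matrix element of the inserted operator.

Let $\mathcal G$ be the event that, for both cores and both signs,

$$f_b^{\rm ins,\pm}(\lfloor\varphi'\rfloor)\ge\tfrac12\sqrt m\,f_b^-\quad\text{whenever }p_b(\varphi')>0.\tag{14}$$

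This event depends only on $\xi$ and $Y$. The estimate in Lemma 6 shows that it holds whenever both cores are good and even.

**Step 2: admissible histories.** Call a history *admissible* if

- for each $j<j_*$, no cell of $S_j$ lies within $\ell_{j+1}$ of a core;
- no cell of $S_{j_*}$ lies within $6R$ of $z_1$.

In an admissible history the cores are smooth and remain free. By Lemma 8 and $R\le\ell_{j_*+1}$,

$$P(\mathcal A,\text{ not admissible})\le C\sum_j\ell_{j+1}^2\ell_j^{-8}\le C\ell_0^{-5}.$$

Translation invariance shows that $z_1$ is good and even with probability at least $1/2-C\varepsilon$. If moreover both cores are uncovered, Lemma 5 gives both $\mathcal A$ and $\mathcal G$. Hence

$$P(\mathcal G,\text{ admissible})\ge2/5.\tag{15}$$

**Step 3: the same splitting for $Z^\pm$.** On any disc avoiding the cores, the $\sigma_b$ agree, up to integer constants, with a single integer function $\sigma$ on the vertices. One takes $\sigma$ to be the indicator of the upper half-plane if the disc meets the cut, and zero otherwise.

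Every step of an admissible history takes place in such a disc. We may therefore split $Z^\pm$ by exactly the same identities as before, evaluating each factor at $\varphi\pm\sigma$. All terms are nonnegative. Keep only the admissible histories with $\mathcal G$, and use (14) at the cores. This bounds $Z^\pm$ below by $m/4$ times the corresponding part of the original weight, with the arguments shifted by $\pm\sigma$.

**Step 4: spreading the cut.** Identify the plane with $\mathbb C$. Let $\theta(z)$ be

$$\pm\frac1{2\pi}\operatorname{Arg}\frac{z-z_1}{z-z_2},$$

multiplied by a cutoff that is $1$ on $D(z_1,2R)$, is $0$ outside $D(z_1,3R)$, and has gradient at most $1/R$. Choose the sign so that the jump of $\theta$ across the cut cancels that of $\sigma$. Off the cut, $|\nabla\theta(z)|\le C/d(z)$, where $d(z)$ is the distance to the nearer core.

Put $\Psi=\Psi_{j_*}$. In an admissible history, $\Phi_j$ moves a point by at most $3\ell_j^{-1/4}$ times its distance from the cores. Thus $|\Psi z-z|\le d(z)/2$. Define $\vartheta(z)$ by continuing $\theta$ continuously along the segment from $z$ to $\Psi z$. Then $\vartheta\equiv\theta\circ\Psi$ modulo $1$, and $\vartheta$ has the same jump as $\theta$. It follows that:

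- $\vartheta+\sigma$ is constant on the support of every neutral factor;
- $\vartheta$ vanishes outside $D(z_1,4R)$, hence on the boundary of $Q$ and on every remaining charged support;
- $|\nabla_b(\vartheta+\sigma_b)|_\infty\le y_b:=C/(1+d(b))$ for every cell, including the cores.

Substitute $\varphi\mapsto\varphi\pm\vartheta$ in the bound for $Z^\pm$. All neutral and charged factors return to their original values. Each free factor becomes $p(\zeta_b\mp\nabla_b(\vartheta+\sigma_b))$.

Now average the two signs. The arithmetic-geometric mean inequality and (10) with $\alpha=1/2$ give

$$C_{SF}(r)=\frac{Z^++Z^-}2\ge\frac m4\,\mathbb E\Big[\mathbf 1_{\mathcal G,\text{ admissible}}\;\mathbf 1_{\{4\kappa_by_b^2\le1\ \forall b\}}\;e^{-4\sum_b\kappa_by_b^2}\Big].\tag{16}$$

The expectation is under the original probability measure, and $b$ runs over $Q$.

We have $\sum_by_b^3\le C$ and $\sum_by_b^2\le C\log R$. By (11), the second indicator vanishes with probability at most $C/M^3$. By Markov's inequality, $4\sum_b\kappa_by_b^2\le CM^{-2}\log R$ with probability at least $9/10$. Together with (15), this gives

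$$C_{SF}(r)\ge\frac m{16}\,R^{-C/M^2}.$$

Choose $M$ so that $C/M^2\le\eta$. Since $R\le\ell_0r$, part 2 follows.

### 5.3 The Charge Gap

Following [14], put $O=\sum_xa_x$ and use the trial states $O\psi$ and $O^\dagger\psi$. Since $[O,O^\dagger]=L$,

$$\Delta_c\langle O^\dagger O\rangle\le\langle[O,[H,O^\dagger]]\rangle+L\,[E(N)-E(N+1)].$$

The double commutator equals

$$\sum_x\Big[-2t-f'(m)+2Un_x+\tfrac32Wn_x(n_x-1)+v\big(n_x+n_{x+1}+a_x^\dagger a_{x+1}+a_{x+1}^\dagger a_x\big)\Big].$$

Its expectation is at most $CmL$, because $\langle n_x^2\rangle\le Cm^2$ and $Wm\le3/2$. Lemma 2 gives $E(N)-E(N+1)\le Ct$. Finally, part 2 and $C_{SF}\ge0$ give

$$\langle O^\dagger O\rangle=L\sum_rC_{SF}(r)\ge c\rho L^{2-\eta}.$$

Hence $\Delta_c\le CL^{\eta-1}$. This proves part 3 and completes the proof of the theorem. ∎

### 5.4 Case $W=0$; $V=0.6U$

This is one of the two couplings examined in detail in [1]. Here $u=U$, so the theorem applies throughout

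$$t_0\le t/U\le c_0\rho .$$

The interval is nonempty at every sufficiently large filling. Integer and half-integer fillings are included, so the commensurate supersolid observed numerically in [5,6] exists in the thermodynamic limit at large $\rho$. The same holds for every $V/U>1/2$.

As a heuristic comparison, Bogoliubov theory makes the uniform superfluid unstable at wave number $\pi$ when $t<\rho(2V-U)/2$. Our region has the same threshold in $V/U$ and the same linear growth in $\rho$.

### 5.5 Case $W=U$

Now $u=2\rho U$. For any $v>1/2$, the theorem gives a supersolid when

$$V=2v\rho U,\qquad 2t_0\rho\le t/U\le2c_0\rho^2 .$$

The phase therefore survives a three-body repulsion as strong as the two-body one, provided $V$ and $t$ are increased accordingly.

## 6 Conclusions

We have proved that the one-dimensional EBHM with three-body on-site repulsion has a supersolid ground state for $V>u/2$ and $t_0u\le t\le c_0\rho u$. The CDW order parameter can be made arbitrarily close to its classical value. At the same time, the one-body correlation function on a sublattice is bounded below by an arbitrarily slow power law, and no positive charge gap survives as $L\to\infty$.

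The constants have not been optimized, and the argument requires large filling. It does not reach the supersolid at $\rho=1/2$, $W=U$, $V=0.6U$ reported in [1], or the Haldane insulator. We have also not determined the exact decay exponent or the superfluid stiffness.
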